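\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\epsilon}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Bump conditions without sparse domination]
{Two weight bump conditions for commutators without sparse domination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cruz-Uribe, Moen and Tran on
two weight bump conditions for the iterated commutators $T^m_b$ of a
Calder\'on-Zygmund operator. Starting from the classical unweighted
theory, the proof uses no dyadic grids, no selection of cubes and no
iteration. We write the maximal truncation of $T^m_b$ as a sum of
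nonnegative increments, one for each scale, and estimate the sum with
Chebyshev's inequality and Fubini's theorem.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:intro}

Let $T$ be a Calder\'on-Zygmund operator (CZO) on $\R^n$ and let $b$
be a locally integrable function. The iterated commutators of $T$
with symbol $b$ are given by $T^0_b=T$ and
\[
  T^m_bf=b\,T^{m-1}_bf-T^{m-1}_b(bf),\qquad m\geq 1.
\]
Our subject is the boundedness of $T^m_b$ from $L^p(v)$ to $L^p(u)$
for a pair of weights $(u,v)$. Definitions are collected in
Section~\ref{section:prelim}.

The two weight $A_p$ condition is not enough for this, even when
$m=0$. A bump condition strengthens it by putting Orlicz averages in
place of the $L^p$ and $L^{p'}$ averages. Cruz-Uribe and
P\'erez~\cite{CP} conjectured that $T$ is bounded when
\[
  \sup_Q\|u^{\frac1p}\|_{A,Q}\|v^{-\frac1p}\|_{B,Q}<\infty,
  \qquad \bar A\in B_{p'},\quad \bar B\in B_p.
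\]
This was proved by Lerner~\cite{Ler13}; see also~\cite{NRTV} for
$p=2$. Commutators with $b\in BMO$ were treated by Cruz-Uribe and
Moen~\cite{CM} for $m=1$, and by Lerner, Ombrosi and
Rivera-R\'{\i}os~\cite{LORR20} for all $m$. Isralowitz, Pott and
Treil~\cite{IPT} gave a condition for $m=1$ that couples the symbol to
the weights. The following theorem, which does so for every $m$, is
the main result of Cruz-Uribe, Moen and Tran~\cite{CMT}.

\begin{theorem}\label{thm:main}
Let $T$ be a CZO, $1<p<\infty$, $m\geq1$ and
$b\in L^1_{\mathsf{loc}}(\R^n)$. Let $A,B,C,D$ be Young functions such
that $\bar A,\bar C\in B_{p'}$ and $\bar B,\bar D\in B_p$. If the
weights $u$ and $v$ satisfy
\begin{multline*}
  \mathsf K=\sup_Q\|u^{\frac1p}\|_{A,Q}\|(b-b_Q)^mv^{-\frac1p}\|_{B,Q}\\
  +\sup_Q\|(b-b_Q)^mu^{\frac1p}\|_{C,Q}\|v^{-\frac1p}\|_{D,Q}<\infty,
\end{multline*}
then
\[
  \|T^m_bf\|_{L^p(u)}\lesssim \mathsf K\|f\|_{L^p(v)}.
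\]
\end{theorem}

To our knowledge, every earlier proof goes through sparse domination.
The one in~\cite{CMT} quotes the pointwise sparse bound for
commutators from~\cite{LORR17,IFRR}. The shortest route we know is
through the sparse form bound of Lerner, Lorist and
Ombrosi~\cite[Theorem~3.2]{LLO}, which builds on~\cite{LO}. One can
also use convex body domination~\cite{Hyt,IPT}, which Laukkarinen and
Lorist~\cite{LL} recently derived from scalar sparse domination. In
each case the main work is to select subcubes of a given cube, prove a
recursive estimate over them, and iterate it to build a sparse family.

\medskip

Our proof omits all three steps. Let $F_\ep$ be the truncation of
$T^m_bf$ at radius $\ep$. The differences of the $F_\ep$ between
consecutive scales oscillate, so we work instead with the running
maximum $\pi_j=\sup_{\ep\geq 2^j}|F_\ep|$. Its increments
$\pi_j-\pi_{j+1}$ are nonnegative, and any block of them telescopes to
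a quantity controlled by the values of $f$ nearby. We multiply the
$j$-th increment by the dual function and average it over balls of
radius $2^j$, which does not change its integral. The weak $(1,1)$
inequality bounds the partial sums of these averages on a fixed
fraction of every ball, and by Fubini's theorem a fixed fraction is
enough.

The facts about $T$ that we quote are in the textbooks and involve
neither weights nor commutators. They include the weak $(1,1)$
inequality for the maximal truncation of $T$, which is used
in~\cite{LORR17} but avoided in~\cite{LLO,LO}. In return, we obtain
Theorem~\ref{thm:main} for the maximal truncation of $T^m_b$ as well.

Several ingredients are borrowed. The Fubini argument in
Lemma~\ref{lem:fubini} adapts the one in the duality theorems of
Fefferman and Stein~\cite{FS} and of Coifman, Meyer and
Stein~\cite{CMS}, and the lemma is a relative of the John-Nirenberg
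lemma for Carleson measures. Comparing a truncated integral with its
value at a nearby good point goes back to Cotlar's inequality, and it
is central to the proofs of sparse domination by Lacey~\cite{Lac} and
Lerner~\cite{Ler16}. We expand the commutator about $b_Q$ as
in~\cite{LORR17,IFRR}, and keep only the two extreme terms as
in~\cite{CMT}. What we believe to be new is the use of the increments
of the running maximum, which lets the Fubini argument replace the
sparse construction.

Section~\ref{section:prelim} contains the background and the Fubini
lemma, and ends with the statement of our key estimate,
Theorem~\ref{thm:key}. In Section~\ref{section:proof} we derive
Theorem~\ref{thm:main} from this estimate and then prove it.

\section{Preliminaries}
\label{section:prelim}

Cubes and balls are open, and cubes have sides parallel to the axes.
We write $\Delta(x,r)$ for the ball with center $x$ and radius $r$,
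$b_Q=\fint_Qb$ for the average of $b$ on $Q$, and $M$ for the
Hardy-Littlewood maximal operator. Weights are nonnegative and locally
integrable, with $v>0$ a.e.\ so that $v^{-1/p}$ is defined. We set
$0\cdot\infty=0$. Implicit constants depend only on $n$, $m$, $p$, $T$
and the Young functions.

\subsection{Calder\'on-Zygmund operators}

A CZO is a bounded linear operator on $L^2(\R^n)$ such that
$Th(x)=\int K(x,y)h(y)\,dy$ for compactly supported $h\in L^2$ and
a.e.\ $x$ outside the support of $h$. The kernel satisfies
$|K(x,y)|\lesssim|x-y|^{-n}$ and, for some $\delta>0$,
\[
  |K(x,y)-K(z,y)|+|K(y,x)-K(y,z)|
  \lesssim\frac{|x-z|^\delta}{|y-z|^{n+\delta}}
  \quad\text{if } |y-z|>2|x-z|.
\]
For $h\in L^1(\R^n)$ put
\[
  T_\ep h(x)=\int_{|x-y|>\ep}K(x,y)h(y)\,dy,
  \qquad T_*h=\sup_{\ep>0}|T_\ep h|.
\]
We use two classical facts; see \cite[Chapter~I, \S7]{Ste} or
\cite[Sections~4.1 and~4.2]{Gra}. First, $T$ and $T_*$, like $M$, are
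of weak type $(1,1)$. Second, there is a constant $c$ such that
\begin{equation}\label{eqn:classical}
  |Th|\leq T_*h+c|h|\quad\text{a.e.}
\end{equation}
For $h\in L^2$ this holds because $T$ differs from a weak limit of its
truncations by multiplication by a bounded function. It extends to
$h\in L^1$ by approximation and the weak type inequalities.

\begin{lemma}\label{lem:N}
The operator
\[
  Nh(z)=\sup\{|T_\ep h(x)|:\ep>0,\ |x-z|<\ep\}
\]
is of weak type $(1,1)$.
\end{lemma}

\begin{proof}
Let $|x-z|<\ep$. The size of $K$ for $|y-z|\leq2\ep$ and its
smoothness for $|y-z|>2\ep$ give
\[
  |T_\ep h(x)-T_\ep h(z)|
  \lesssim\int_{\R^n}\frac{\ep^\delta|h(y)|}{(\ep+|y-z|)^{n+\delta}}\,dy
  \lesssim Mh(z).
\]
Hence $Nh\lesssim T_*h+Mh$.
\end{proof}

Call $f$ \emph{admissible} if $(1+|b|)^mf\in L^1(\R^n)$. Then every
term of
\[
  T^m_bf=\sum_{k=0}^m\binom mk b^{m-k}\,T\big((-b)^kf\big)
\]
is defined. Any $f\in L^p(v)$ is the limit in $L^p(v)$ of the
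admissible functions $f\one_{\{|x|+|b|+|f|\leq j\}}$. As usual, we
prove Theorem~\ref{thm:main} on this dense class, and $T^m_b$ extends
from it by continuity. For admissible $f$ let
\[
  F_\ep(x)=\int_{|x-y|>\ep}\big(b(x)-b(y)\big)^mK(x,y)f(y)\,dy,
  \qquad T^m_{b,*}f=\sup_{\ep>0}|F_\ep|.
\]
The integral converges absolutely, is continuous in $\ep$, and tends
to $0$ as $\ep\to\infty$.

\begin{lemma}\label{lem:trunc}
If $m\geq1$ and $f$ is admissible, then $|T^m_bf|\leq T^m_{b,*}f$ a.e.
\end{lemma}

\begin{proof}
For a.e.\ $x$, the numbers $T_*(b^kf)(x)$, $0\leq k\leq m$, are finite,
and \eqref{eqn:classical} holds at $x$ for all the functions
$h=(s-b)^mf$ with $s\in\mathbb Q+i\mathbb Q$. Expanding $h$ in powers
of $s$ shows that both sides are continuous in $s$. Let $s\to b(x)$;
the term $c|h(x)|$ tends to $0$.
\end{proof}

\subsection{Orlicz spaces}

A Young function is a convex increasing function $\Phi$ on
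$[0,\infty)$ with $\Phi(0)=0$. Its associate is
$\bar\Phi(t)=\sup_{s>0}(st-\Phi(s))$. Let
\[
  \|h\|_{\Phi,Q}
  =\inf\Big\{\lambda>0:\fint_Q\Phi\Big(\frac{|h|}{\lambda}\Big)\leq1\Big\},
  \qquad M_\Phi h(x)=\sup_{Q\ni x}\|h\|_{\Phi,Q}.
\]
From $st\leq\Phi(s)+\bar\Phi(t)$ we get H\"older's inequality,
\begin{equation}\label{eqn:holder}
  \fint_Q|gh|\leq2\|g\|_{\Phi,Q}\|h\|_{\bar\Phi,Q}.
\end{equation}
The notation $\Phi\in B_p$ means that
$\int_1^\infty\Phi(t)t^{-p-1}\,dt<\infty$. Like the earlier proofs, ours
uses the following theorem of P\'erez~\cite{Per}. We recall the
standard argument.

\begin{lemma}\label{lem:perez}
If $1<p<\infty$ and $\Phi\in B_p$, then $M_\Phi$ is bounded on
$L^p(\R^n)$.
\end{lemma}

\begin{proof}
Fix $t_0>0$ with $\Phi(t_0)\leq\frac12$. Wherever $M_\Phi h>\lambda$ we
have $M\big(\Phi(|h|/\lambda)\one_{\{|h|>t_0\lambda\}}\big)>\frac12$.
By the weak type of $M$,
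\[
  \|M_\Phi h\|_p^p
  \lesssim\int_0^\infty\lambda^{p-1}\int_{\{|h|>t_0\lambda\}}
     \Phi\Big(\frac{|h|}{\lambda}\Big)\,dx\,d\lambda
  =\|h\|_p^p\int_{t_0}^\infty\frac{\Phi(t)}{t^{p+1}}\,dt.\qedhere
\]
\end{proof}

\subsection{Averages over balls}

For $j\in\Z$ let $P_jh(x)=\fint_{\Delta(x,2^j)}h$. By Fubini's theorem,
\begin{equation}\label{eqn:sym}
  \int_{\R^n}g\,P_jh=\int_{\R^n}h\,P_jg,\qquad g,h\geq0.
\end{equation}
The next lemma takes the place of the sparse family. The sets $E_j$ in
its proof correspond to the stopping height in~\cite{CMS,FS}.

\begin{lemma}\label{lem:fubini}
Let $W$ and $a_j$, $j\in\Z$, be nonnegative measurable functions, and
put $S_j=\sum_{i\leq j}P_ia_i$. Suppose that for each $j$, every ball
$\Delta$ of radius $2^j$ has a measurable subset $G$ with
\begin{equation}\label{eqn:hyp}
  |G|\geq\tfrac12|\Delta|\qquad\text{and}\qquad
  \fint_GS_j\leq\inf_\Delta W.
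\end{equation}
Then $\int_{\R^n}\sum_ja_j\leq8\int_{\R^n}W$.
\end{lemma}

\begin{proof}
Let $E_j=\{S_j\leq2W\}$. By Chebyshev's inequality, $E_j$ contains at
least half of each set $G$ in \eqref{eqn:hyp}, so
$P_j\one_{E_j}\geq\frac14$ everywhere. By \eqref{eqn:sym},
\[
  \int\sum_ja_j\leq4\sum_j\int a_j\,P_j\one_{E_j}
  =4\int\sum_j\one_{E_j}P_ja_j\leq8\int W.
\]
For the last inequality, fix $z$ and take finitely many indices $j$
with $z\in E_j$. If $J$ is the largest of them, the corresponding terms
$P_ja_j(z)$ add up to at most $S_J(z)\leq2W(z)$.
\end{proof}

Our key estimate makes no assumption on weights. For $w\geq0$ define
\[
  \mathcal M(f,w)(z)=\sup_{Q\ni z}
  \left(\fint_Qw\,\fint_Q|b-b_Q|^m|f|
       +\fint_Q|b-b_Q|^mw\,\fint_Q|f|\right).
\]

\begin{theorem}\label{thm:key}
Let $T$ be a CZO, $m\geq0$ and $b\in L^1_{\mathsf{loc}}(\R^n)$. For
every admissible $f$ and every measurable $w:\R^n\to[0,\infty)$,
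\[
  \int_{\R^n}w\,T^m_{b,*}f\lesssim\int_{\R^n}\mathcal M(f,w).
\]
\end{theorem}

For $T^m_b$ this inequality is also a consequence of the sparse bounds
cited in the introduction; see~\cite{CDO} for the connection between
sparse forms and maximal functions of this kind. Our point is that it
has a direct proof.

\section{Proofs}
\label{section:proof}

We first show that Theorem~\ref{thm:key} implies the bump theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f\in L^p(v)$ be admissible, and let $g\geq0$ with $\|g\|_{p'}=1$.
Applying \eqref{eqn:holder} to each of the four averages in the
definition of $\mathcal M$ gives
\[
  \mathcal M(f,gu^{\frac1p})\leq4\mathsf K
  \Big(M_{\bar A}g\;M_{\bar B}(fv^{\frac1p})
      +M_{\bar C}g\;M_{\bar D}(fv^{\frac1p})\Big).
\]
By Theorem~\ref{thm:key}, H\"older's inequality and
Lemma~\ref{lem:perez},
\[
  \int_{\R^n}g\,u^{\frac1p}\,T^m_{b,*}f\lesssim\mathsf K\|f\|_{L^p(v)}.
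\]
The supremum of the left side over $g$ is $\|T^m_{b,*}f\|_{L^p(u)}$,
and this dominates $\|T^m_bf\|_{L^p(u)}$ by Lemma~\ref{lem:trunc}.
\end{proof}

This applies in particular to all $f\in L^\infty_c$, the class used
in~\cite{CMT}. Indeed, unless $u=0$ a.e., the hypothesis makes
$\|(b-b_Q)^mv^{-1/p}\|_{B,Q}$ finite for all large cubes $Q$ centered
at the origin. Also $\|v^{1/p}\|_{\bar B,Q}<\infty$, by
Lemma~\ref{lem:perez} applied to $v^{1/p}\one_Q$. So
$b\in L^m_{\mathsf{loc}}$ by \eqref{eqn:holder}, and every such $f$ is
admissible.

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Define
\[
  \pi_j=\sup_{\ep\geq2^j}|F_\ep|,\qquad a_j=w\,(\pi_j-\pi_{j+1})\geq0.
\]
The functions $\pi_j$ are finite. They tend to $0$ as $j\to\infty$ and
to $T^m_{b,*}f$ as $j\to-\infty$, so $\sum_ja_j=w\,T^m_{b,*}f$. By
Lemma~\ref{lem:fubini}, it is enough to verify \eqref{eqn:hyp} with $W$
a constant multiple of $\mathcal M(f,w)$.

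Fix a ball $\Delta$ of radius $r=2^j$, and let $Q$ be the smallest cube
containing $4\Delta$. Put $h_k=(b_Q-b)^kf\one_Q$ and
\[
  G=\Big\{z\in\Delta: Nh_k(z)\leq\lambda\fint_Q|h_k|
     \ \text{ for } 0\leq k\leq m\Big\}.
\]
By Lemma~\ref{lem:N}, $|\Delta\setminus G|\lesssim|Q|/\lambda$. We fix
$\lambda=\lambda(n,m,T)$ so large that $|G|\geq\frac12|\Delta|$.

Suppose that $i\leq j$ and that $\Delta(x,2^i)$ contains a point
$z\in G$. Telescoping, and using $|F_{2r}|\leq\pi_{j+1}$, we have
\[
  \sum_{l=i}^ja_l(x)=w(x)\big(\pi_i(x)-\pi_{j+1}(x)\big)
  \leq w(x)\sup_{2^i\leq\ep\leq2r}|F_\ep(x)-F_{2r}(x)|.
\]
Since $x\in2\Delta$, the ball $\Delta(x,2r)$ lies in $Q$. Thus, for
these $\ep$,
\[
  F_\ep(x)-F_{2r}(x)=\sum_{k=0}^m\binom mk\big(b(x)-b_Q\big)^{m-k}
     \big(T_\ep h_k(x)-T_{2r}h_k(x)\big).
\]
As $|x-z|<\ep\leq 2r$, both $|T_\ep h_k(x)|$ and $|T_{2r}h_k(x)|$ are at
most $Nh_k(z)$, and so at most $\lambda\fint_Q|h_k|$. Therefore
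$\sum_{l=i}^ja_l(x)\leq R(x)$, where
\[
  R(x)=2\lambda\,w(x)\one_Q(x)
  \fint_Q\big(|b(x)-b_Q|+|b(y)-b_Q|\big)^m|f(y)|\,dy.
\]

Now $P_i\one_G(x)\leq1$, and $P_i\one_G(x)=0$ unless $\Delta(x,2^i)$
meets $G$. It follows that
\[
  \sum_{i\leq j}a_i(x)\,P_i\one_G(x)\leq R(x)\qquad\text{for all }x:
\]
given finitely many nonzero terms, apply the previous bound with $i$
the smallest of their indices. By \eqref{eqn:sym} and the inequality
$(s+t)^m\leq2^m(s^m+t^m)$,
\[
  \int_GS_j=\int_{\R^n}\sum_{i\leq j}a_i\,P_i\one_G
  \leq\int_QR\lesssim|Q|\inf_Q\mathcal M(f,w).
\]
Since $\Delta\subset Q$ and $|Q|\lesssim|G|$, this is \eqref{eqn:hyp}.
\end{proof}

\end{document}
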